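# Parabolic problems in spaces of generalized smoothness: the exact data space and the optimal range of parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an isomorphism theorem for general Petrovskii parabolic initial-boundary value problems in anisotropic Besov spaces $B^\omega_{p,q}$, $1\le p,q\le\infty$. The smoothness $\omega$ is any O-regularly varying function whose lower index exceeds the trace threshold. The case $p=q=2$ gives Hörmander spaces. One explicit formula describes the data space for all $\omega$, including weights that oscillate across several critical exponents. We determine exactly when this space is closed in the natural product space. For the second-order problems of Los and Murach, the condition $s>2$ is replaced by the optimal conditions $s>1$ (Dirichlet) and $s>3/2$ (first-order boundary condition).

## 1. Introduction

Los and Murach [LM] studied a second-order parabolic equation with a Dirichlet or first-order boundary condition. They proved that the problem defines an isomorphism of the Hörmander space $H^{s,s/2;\varphi}$ onto a space of compatible data, for $s>2$ and slowly varying $\varphi$. Los, Mikhailets and Murach extended this to general scalar problems [LMM21] and, in 2026, to Petrovskii systems [LMM26]. The last is the strongest result of this kind known to me.

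In these three papers the spaces are Hilbert spaces, the smoothness has the form $\rho^s\varphi(\rho)$, and the right-hand side of the equation has at least $L_2$ regularity. At the critical values of $s$, where a new compatibility condition appears, the data space is only defined by interpolation.

More is known for power smoothness. Solonnikov [So] treated $L_p$-Sobolev and Hölder spaces. Grubb and Solonnikov [GS] covered the critical exponents by integral compatibility conditions of Grisvard's type [Gri]; see [Gru] for $1<p<\infty$. Low regularity has been treated in modified $L_2$-spaces [Zh, EZ] and in weighted spaces [HL]. No novelty is claimed for the power-weight cases contained in those works.

The new results are as follows. The first three hold for all systems considered in [LMM26], and for scalar equations.

1. **Theorem 1** gives the isomorphism for all $1\le p,q\le\infty$ and all O-regularly varying weights above the trace threshold, with an explicit data space in every case.
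2. **Theorem 2** shows that the classical compatibility conditions describe the range if and only if no critical exponent lies between the Matuszewska indices of the weight. Otherwise the range is not closed.
3. **Theorem 3** identifies the critical spaces of [LM, LMM21, LMM26] by weighted integral conditions.
4. **Theorem 4** shows that, for the problems of [LM] and $q>1$, Theorem 1 covers every weight for which the operator of the problem is bounded.

The only solvability result we use is the $L_2$-Sobolev theorem at integer orders. The passage to other $p$ combines commutators with polynomials, in the spirit of [Be], with the atom-to-molecule method of [FJ]. The correction of boundary data in Section 5 is a scale-by-scale version of the projector in [LM]. The reduction of closedness to a weighted shift follows an idea of Ivanov and Kalton [IK]; see also [AS]. For $p=q=2$ our spaces are the parabolic analogue of the extended Sobolev scale [MM].

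## 2. Setting and results

### The problem

Let $G\subset\mathbb R^n$, $n\ge2$, be a bounded domain with smooth boundary $\Gamma$ and inward unit normal $\nu$. Put $\Omega=G\times(0,\tau)$ and $S=\Gamma\times(0,\tau)$, where $0<\tau<\infty$. "Smooth" means $C^\infty$ up to the boundary.

Fix positive integers $b,N,\varkappa_1,\dots,\varkappa_N$, put $m=b\sum\varkappa_k$, and fix integers $l_1,\dots,l_m$. Orders of derivatives in $(x,t)$ are parabolic: $|\beta|=\beta_1+\dots+\beta_n+2b\beta_{n+1}$. Let $A=(A_{k'k})$ and $B=(B_{ik})$ be $N\times N$ and $m\times N$ matrices of differential operators with coefficients smooth on $\overline\Omega$, such that
$$\operatorname{ord}A_{k'k}\le 2b\varkappa_k,\qquad \operatorname{ord}B_{ik}\le l_i+2b\varkappa_k .$$
Operators of negative order are zero. The principal symbols $A^\circ,B^\circ$ are obtained from the terms of these orders by the substitution $\partial_x\to\mathrm i\xi$, $\partial_t\to\lambda$. We assume the usual parabolicity conditions.

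**(P1)** The coefficient of $\partial_t^{\varkappa_k}$ in $A_{k'k}$ is $\delta_{k'k}$. For some $\delta_0>0$, the roots $\lambda$ of $\det A^\circ(x,t,\xi,\lambda)$ satisfy $\operatorname{Re}\lambda\le-\delta_0|\xi|^{2b}$ for all $(x,t)\in\overline\Omega$ and $\xi\in\mathbb R^n$.

**(P2)** For some $\delta_1\in(0,\delta_0)$ the following holds. Let $(x,t)\in\overline S$, let $\xi$ be tangent to $\Gamma$ at $x$, and let $\operatorname{Re}\lambda\ge-\delta_1|\xi|^{2b}$ with $(\xi,\lambda)\ne0$. Then the rows of $(B^\circ\operatorname{adj}A^\circ)(x,t,\xi+\zeta\nu,\lambda)$ are linearly independent modulo $\prod(\zeta-\zeta^+)$. The product is over the $m$ roots of $\det A^\circ(x,t,\xi+\zeta\nu,\lambda)$ with $\operatorname{Im}\zeta>0$.

The problem is $\Lambda u=F=(f,g,h)$, where
$$\Lambda u=\Bigl(Au,\ Bu|_S,\ (\partial_t^ru_k|_{t=0})_{1\le k\le N,\ 0\le r<\varkappa_k}\Bigr).$$

### The spaces

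A *weight* is a Borel function $\omega:[1,\infty)\to(0,\infty)$ with $\omega(\theta\rho)\asymp\omega(\rho)$ uniformly for $\rho\ge1$ and $1\le\theta\le2$. These are the O-regularly varying functions [BGT]. Their Matuszewska indices are the finite numbers
$$\underline\sigma=\sup\{a:\omega(\theta\rho)\gtrsim\theta^a\omega(\rho)\},\qquad \overline\sigma=\inf\{a:\omega(\theta\rho)\lesssim\theta^a\omega(\rho)\},$$
where the inequalities are required for all $\theta,\rho\ge1$. For $\rho^s\varphi(\rho)$ with $\varphi$ slowly varying, both indices equal $s$. A weight equal to $\rho^{s+c\sin\log\log\rho}$ for large $\rho$, with $c>0$, has indices $s\mp\sqrt2c$.

Fix $1\le p,q\le\infty$. For a sequence $(c_j)_{j\ge0}$ put
$$\|c\|_\omega=\|(\omega(2^j)c_j)\|_{\ell_q}.$$
Choose $\phi\in C_c^\infty(\mathbb R^{n+1})$ equal to $1$ near $0$. Let $\Phi_j=\phi(2^{-j}D_x,2^{-2bj}D_t)$, $\Phi_{-1}=0$ and $\Delta_j=\Phi_j-\Phi_{j-1}$. The space $B^{\omega,a}(\mathbb R^{n+1})$ consists of the tempered distributions with finite norm
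$$\|v\|_{B^{\omega,a}}=\|(2^{ja}\|\Delta_jv\|_p)\|_\omega .$$
We call $a$ the *shift*. Spaces on cylinders are defined by restriction, and those on $S$ by charts of $\Gamma$. Spaces on $G$ are the isotropic analogues. If $p=q=2$ and $\omega(\rho)=\rho^s\varphi(\rho)$, Plancherel's theorem gives $B^{\omega,0}=H^{s,s/(2b);\varphi}$.

Put
$$\mathcal U^\omega=\prod_kB^{\omega,2b\varkappa_k}(\Omega),$$
$$\mathcal F^\omega=B^{\omega,0}(\Omega)^N\times\prod_iB^{\omega,-l_i-1/p}(S)\times\prod_{k}\prod_{r<\varkappa_k}B^{\omega,2b(\varkappa_k-r-1/p)}(G).$$
A numerical superscript, as in $B^s,\mathcal U^s,\mathcal F^s$, means $\omega(\rho)=\rho^s$ **and $q=1$**. We write $\mathcal U_2^s,\mathcal F_2^s$ for $\omega(\rho)=\rho^s$ and $p=q=2$.

The *trace threshold* is
$$s_*=\max\{2b/p-2b,\ l_1+1/p,\dots,l_m+1/p\}.$$
For $s>s_*$ the operator $\Lambda$ extends by continuity to $\mathcal U^s\to\mathcal F^s$ (Section 3). This defines it on $\mathcal U^\omega$ whenever $\underline\sigma>s_*$.

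### Compatibility defects

For smooth $F$, condition (P1) determines a unique formal series $\hat u_k=\sum_{r\ge0}v_{k,r}(x)t^r/r!$ that solves $A\hat u=f$ and has Cauchy data $h$. For $1\le i\le m$ and $r\ge0$ define
$$V_{i,r}F=\partial_t^r(B\hat u)_i|_{t=0}\ \text{ on }G,\qquad \mathcal C_{i,r}F=\partial_t^rg_i|_{t=0}-(V_{i,r}F)|_\Gamma .$$
The classical compatibility conditions are $\mathcal C_{i,r}F=0$. The associated *critical exponents* are
$$e_{i,r}=l_i+2br+(2b+1)/p .$$

We use the following known theorem. It goes back to [AV, So, EZ]. As stated, it is the case $\varphi=1$ of [LMM21, Theorem 4.1] for $N=1$ and of [LMM26, Theorem 5.1] for $N\ge2$.

**Theorem A.** *Let $\sigma_0=\max\{0,l_1+1,\dots,l_m+1\}$ and let $\sigma>\sigma_0$ be an integer. Then $\Lambda$ is an isomorphism of $\mathcal U_2^\sigma$ onto the subspace of $\mathcal F_2^\sigma$ on which $\mathcal C_{i,r}F=0$ whenever $l_i+2br+b+1/2<\sigma$.*

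For rough data the defects $\mathcal C_{i,r}F$ need not exist, so we measure the defects of smoothed data. Let $E$ be the extension operator of Section 3. On $\Omega$ and $G$, let $M_jv$ be the restriction of $\Phi_jEv$. On $S$ put $M_jv=\sum\tilde\chi\,\Phi_jE(\chi v)$, computed in charts. Here $\{\chi\}$ is a partition of unity on $\Gamma$, and $\tilde\chi$ is a cutoff in the same chart that equals $1$ near $\operatorname{supp}\chi$. Let $M_j$ act componentwise, and set
$$\mathcal N_{i,r}(F)=\bigl\|\bigl(2^{-je_{i,r}}\|\mathcal C_{i,r}M_jF\|_{L_p(\Gamma)}\bigr)_{j\ge0}\bigr\|_\omega .$$
Let $\mathcal Q^\omega$ be the space of all $F\in\mathcal F^\omega$ for which
$$\|F\|_{\mathcal Q^\omega}=\|F\|_{\mathcal F^\omega}+\sum_{e_{i,r}\le\overline\sigma}\mathcal N_{i,r}(F)<\infty .$$
The sum has finitely many terms.

### Results

**Theorem 1.** *Let $1\le p,q\le\infty$ and $\underline\sigma>s_*$. Then $\Lambda:\mathcal U^\omega\to\mathcal Q^\omega$ is an isomorphism.*

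In particular, $\mathcal Q^\omega$ does not depend on the choices made in defining $M_j$.

**Theorem 2.** *Under the same assumptions, $\mathcal Q^\omega$ is closed in $\mathcal F^\omega$ if and only if no $e_{i,r}$ lies in $[\underline\sigma,\overline\sigma]$. In that case*
$$\mathcal Q^\omega=\{F\in\mathcal F^\omega:\ \mathcal C_{i,r}F=0\text{ whenever }e_{i,r}<\underline\sigma\},$$
*and its norm is equivalent to that of $\mathcal F^\omega$.*

**Theorem 3.** *Assume also that $p=q<\infty$, and that $e=e_{i,r}$ satisfies $e-1/p<\underline\sigma\le\overline\sigma<e+1$. For $F\in\mathcal F^\omega$ we have $\partial_t^rg_i\in L_p(S)$, and $V_{i,r}F=\lim V_{i,r}M_jF$ exists in $L_p(G)$. In the definition of $\mathcal Q^\omega$, the term $\mathcal N_{i,r}(F)$ may be replaced by*
$$\left(\int_0^{y_0}\!\!\int_\Gamma\bigl|(\partial_t^rg_i)(x,y^{2b})-(V_{i,r}F)(x+y\nu(x))\bigr|^p\,\bigl(y^e\omega(1/y)\bigr)^p\,dx\,\frac{dy}y\right)^{1/p},$$
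*where $y_0>0$ is small and fixed. The resulting norm is equivalent.*

The problems of [LM] have $N=b=\varkappa_1=1$ and $l_1=l-2$. Here either $l=0$ and $B=1$, or $l=1$ and $B$ is a first-order operator whose normal coefficient does not vanish on $\overline S$.

**Theorem 4.** *Consider either problem of [LM]. Let $1\le p\le\infty$, $1<q\le\infty$, and let $\omega$ be any weight. If $\|\Lambda u\|_{\mathcal F^\omega}\lesssim\|u\|_{\mathcal U^\omega}$ for smooth $u$, then $\underline\sigma>s_*$.*

For $p=2$ we have $s_*\le\sigma_0-1/2$, whereas [LMM26] requires $\omega=\rho^s\varphi$ with $s>\sigma_0$. The interpolation spaces used there at critical $s$ coincide with $\mathcal Q^\omega$, because both are the isomorphic image of $\mathcal U^\omega$ under $\Lambda$. Taking $p=q=2$ and $\omega=\rho^{s-2}\varphi$ in Theorems 1–4 gives the following improvement of the main theorems of [LM].

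**Corollary 5.** *For the problems of [LM], let $\varphi$ be a slowly varying weight and let $s>1+l/2$. Then $\Lambda$ is an isomorphism of $H^{s,s/2;\varphi}(\Omega)$ onto the space of triples*
$$F\in H^{s-2,s/2-1;\varphi}(\Omega)\times H^{s-l-1/2,(s-l-1/2)/2;\varphi}(S)\times H^{s-1;\varphi}(G)$$
*that satisfy $\mathcal C_{1,r}F=0$ for $2r+l+3/2<s$ and, if $s=2r+l+3/2$ for an integer $r\ge0$,*
$$\int_0^{y_0}\!\!\int_\Gamma\bigl|(\partial_t^rg)(x,y^2)-(V_{1,r}F)(x+y\nu(x))\bigr|^2\varphi^2(1/y)\,dx\,\frac{dy}y<\infty .$$
*In the latter case this integral is added to the squared norm, and for no $\varphi$ is the range closed in the product space. For $s\le1+l/2$ the operator is unbounded.*

## 3. Preliminaries

### Standard facts

We use Bernstein's inequalities and the following properties of anisotropic Besov spaces with power weights. They hold for all real $s$ and $1\le p,q\le\infty$; see [Am].

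**(B1)** Multiplication by smooth functions and smooth changes of the $x$-variables preserve these spaces locally. A differential operator of order $M$ lowers smoothness by $M$. The operator
$$P=1+\partial_t+(-\Delta_x)^b$$
is an isomorphism $B^{s+2b}_{p,q}\to B^s_{p,q}$ on the whole space. Its inverse preserves vanishing for $t<0$, since its kernel is supported in $t\ge0$.

**(B2)** There are linear extension operators $E$, independent of $s,p,q$, for $G$, $G\times I$ and $\mathbb R^{n-1}\times I$, where $I=(0,\tau)$ or $(-\infty,\tau)$. They are bounded in the Besov norms and in the norms $\|v\|_{W_p^K}=\sum_{|\beta|\le K}\|\partial^\beta v\|_p$, $K\in2b\mathbb N_0$. Consequently
$$\|\Delta_\mu Ev\|_p\lesssim2^{-\mu K}\|v\|_{W_p^K},\qquad K\in2b\mathbb N_0. \tag{1}$$

The operator $E$ is built by localization and by reflection in $x$ and in $t$ separately. The reflection is $\int_0^\infty a(\theta)v(-\theta y)\,d\theta$, where $\int_0^\infty a(\theta)(-\theta)^k\,d\theta=1$ for all $k\in\mathbb Z$. In particular, for $I=(-\infty,\tau)$ the operator $E$ preserves vanishing for $t<0$.

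### Summation

**Lemma 6.** *Let $s_0<\underline\sigma\le\overline\sigma<s_1$, and let $c_j\ge0$ with $\|c\|_\omega<\infty$.*

*(a) The sequence $x_j=\sum_{\mu\le j}2^{(\mu-j)s_1}c_\mu+\sum_{\mu>j}2^{(\mu-j)s_0}c_\mu$ satisfies $\|x\|_\omega\lesssim\|c\|_\omega$.*

*(b) If $\|u^\mu\|_{\mathcal U^s}\lesssim2^{\mu s}c_\mu$ for $s=s_0,s_1$, then $\sum u^\mu$ converges in $\mathcal U^{s_0}$ and $\|\sum u^\mu\|_{\mathcal U^\omega}\lesssim\|c\|_\omega$. The same holds for $\mathcal F$.*

*Proof.* By the definition of the indices, there is $\delta>0$ with
$$\omega(2^j)x_j\lesssim\sum_\mu2^{-\delta|j-\mu|}\omega(2^\mu)c_\mu .$$
Young's inequality gives (a). In (b), convergence follows from $\sum2^{\mu s_0}c_\mu\lesssim\|c\|_\omega$. A component $v^\mu$ with shift $a$ satisfies $2^{ja}\|\Delta_jEv^\mu\|_p\lesssim2^{(\mu-j)s}c_\mu$ for $s=s_0,s_1$. Now apply (a). ∎

The same argument, applied to the dyadic blocks of an arbitrary extension, shows that $E$ and the operators in (B1) are also bounded for general weights.

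### Norms at a fixed scale

On $\Omega$, $S$, $G$ or $\Gamma$, using charts where needed, put
$$|v|_{j,K}=\sum_{|\beta|\le K}2^{-j|\beta|}\|\partial^\beta v\|_p .$$
Using (1) with $0$ for $\mu\le j$ and with $K$ for $\mu>j$, we get
$$\|v\|_{B^s_{p,q}}\lesssim2^{js}|v|_{j,K},\qquad 0<s<K,\quad K\in2b\mathbb N. \tag{2}$$

Below, $K'$ denotes a sufficiently large integer, independent of $j$ and of the functions involved. Put $d=n+2b$. The one-dimensional inequality $\sup|v|\lesssim\varepsilon^{-1/p}(\|v\|_p+\varepsilon\|v'\|_p)$, $0<\varepsilon\le1$, gives
$$\bigl|v|_{x\in\Gamma}\bigr|_{j,K}\lesssim2^{j/p}|v|_{j,K'},\qquad \bigl|v|_{t=t_0}\bigr|_{j,K}\lesssim2^{2bj/p}|v|_{j,K'},\qquad \|v\|_{L_\infty(\Omega)}\lesssim2^{jd/p}|v|_{j,K'}. \tag{3}$$
The first estimate holds uniformly on surfaces parallel and close to $\Gamma$. The last holds on $S$ with $d-1$ in place of $d$.

For a solution vector or data vector $W$, with components $v$ of shifts $a(v)$, define
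$$[W]_{j,K}=\sum_v2^{ja(v)}|v|_{j,K},\qquad c_j(W)=\sum_v2^{ja(v)}\|\Delta_jEv\|_p ,$$
summing also over charts on $S$. Let $D_j=M_j-M_{j-1}$, with $M_{-1}=0$. By (B1), (B2) and Bernstein's inequalities, for all $K$ and all real $s$,
$$\|c(F)\|_\omega\asymp\|F\|_{\mathcal F^\omega},\qquad [D_jF]_{j,K}\lesssim c_j(F),\qquad \|D_jF\|_{\mathcal F^s}\lesssim2^{js}c_j(F). \tag{4}$$
The same holds for $u$ and $\mathcal U$. In particular, $M_jW\to W$ in $\mathcal U^s$ or $\mathcal F^s$ when $W$ belongs to that space, so smooth vectors are dense there.

By (3), $[\Lambda u]_{j,K}\lesssim[u]_{j,K'}$. If $s>s_*$, the boundary and initial components of $\mathcal F^s$ have positive smoothness. Using (2) for these components and (B1) for $A$, we obtain
$$\|\Lambda D_ju\|_{\mathcal F^s}\lesssim2^{js}c_j(u).$$
Thus $\Lambda:\mathcal U^s\to\mathcal F^s$ is bounded for $s>s_*$. By Lemma 6, so is $\Lambda:\mathcal U^\omega\to\mathcal F^\omega$ for $\underline\sigma>s_*$.

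### Estimates for the defects

For smooth $F$,
$$|v_{k,r}|_{j,K}\lesssim2^{2bj(r-\varkappa_k+1/p)}[F]_{j,K'}. \tag{5}$$
For $r<\varkappa_k$ this follows from the definition of $[F]_{j,K}$. For $r\ge0$, the function $v_{k',\varkappa_{k'}+r}$ equals $\partial_t^rf_{k'}|_{t=0}$ plus smooth multiples of derivatives $\partial_x^\alpha v_{k,r'}$ with $r'<\varkappa_k+r$ and $|\alpha|+2br'\le2b(\varkappa_k+r)$. So (5) follows from (3) by induction.

Write $V,\mathcal C,e,\mathcal N$ for the objects with a fixed index $(i,r)$. From (3)–(5),
$$|VD_jF|_{j,K}\lesssim2^{j(e-1/p)}c_j(F),\qquad|\mathcal CD_jF|_{j,K}\lesssim2^{je}c_j(F). \tag{6}$$

**Lemma 7.** *Let $F\in\mathcal F^\omega$.*

*(a) If $e>\overline\sigma$, then $\mathcal N(F)\lesssim\|F\|_{\mathcal F^\omega}$.*

*(b) If $e<\underline\sigma$, then $\mathcal CF=\lim\mathcal CM_jF$ exists in $L_p(\Gamma)$ and is continuous in $F$. Moreover, $\mathcal N(F)<\infty$ if and only if $\mathcal CF=0$, and then $\mathcal N(F)\lesssim\|F\|_{\mathcal F^\omega}$.*

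*(c) For every $K$, $\|(2^{-je}|\mathcal CM_jF|_{j,K})\|_\omega\lesssim\mathcal N(F)+\|F\|_{\mathcal F^\omega}$.*

*Proof.* By (6),
$$2^{-j(e+K)}\|\mathcal CM_jF\|_{W_p^K}\lesssim\sum_{\mu\le j}2^{(\mu-j)(e+K)}c_\mu(F).$$
Lemma 6(a) applies when $e+K>\overline\sigma$. The case $K=0$ gives (a). Large $K$ gives (c), because $|v|_{j,K}\lesssim\|v\|_p+2^{-jK}\|v\|_{W^K_p}$ on $\Gamma$.

If $e<\underline\sigma$, then $\sum_\mu\mathcal CD_\mu F$ converges absolutely, and
$$2^{-je}\|\mathcal CM_jF-\mathcal CF\|_p\lesssim\sum_{\mu>j}2^{(\mu-j)e}c_\mu(F).$$
Lemma 6(a) and the fact that $2^{-je}\omega(2^j)\to\infty$ give (b). ∎

## 4. Zero initial data

Let $B^s_+$ denote the elements of $B^s_{p,1}$, on $G\times(-\infty,\tau)$ or on $\Gamma\times(-\infty,\tau)$, that vanish for $t<0$. Put
$$X^s=\prod_kB_+^{s+2b\varkappa_k},\qquad Y^s=(B^s_+)^N\times\prod_iB_+^{s-l_i-1/p},\qquad Lu=(Au,Bu|_{x\in\Gamma}),$$
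where the last $m$ factors of $Y^s$ are spaces on the lateral boundary. As in Section 3, $L:X^s\to Y^s$ is bounded for $s>\max l_i+1/p$.

Call a function *flat* if it is smooth and vanishes for $t\le0$. Flat vectors are dense in $X^s$ and $Y^s$: apply $E$ and convolve with a mollifier supported in $t>0$. The convolutions converge even for $p=\infty$, because $q=1$.

**Proposition 8.** *For $1\le p\le\infty$ and $s>\max l_i+1/p$, the operator $L:X^s\to Y^s$ is an isomorphism.*

*Proof.* Let $F=(f,g)$ be flat. Then $(f,g,0)$ satisfies all compatibility conditions. By Theorem A there is a unique smooth solution $RF$ with zero Cauchy data. Its Taylor series at $t=0$ vanishes, so it is flat.

**Step 1: from $L_2$ to $L_p$ at one scale.** Put $\sigma_1=\sigma_0+1+2b(n+2)$. We claim that for each integer $\sigma\ge\sigma_1$, all flat $F$ and all $j\ge0$,
$$\|(RF)_k\|_{W_p^{\sigma+2b\varkappa_k}}\lesssim2^{j\sigma}[F]_{j,K'}. \tag{7}$$

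Let $\varepsilon=2^{-j}$. Rescale a fixed smooth lattice partition of unity to obtain functions $\eta_y$, indexed by $y=(y',y_{n+1})\in\varepsilon\mathbb Z^n\times\varepsilon^{2b}\mathbb Z$. Put $F_y=\eta_yF$ and $u_y=RF_y$. Only finitely many of these are nonzero.

Let $m_y$ be the quantity $[F_y]_{j,K}$ computed with $p=\infty$. Here $K$ is large enough for the finitely many estimates needed for a given instance of (7). By (3) and bounded overlap of the supports,
$$\varepsilon^{d/p}\|(m_y)\|_{\ell_p}\lesssim[F]_{j,K'}. \tag{8}$$

Let $\pi_\gamma(z)=(z-y)^\gamma$, where $z=(x,t)$. The support of $\eta_y$ has measure $O(\varepsilon^d)$, and meets $S$ in measure $O(\varepsilon^{d-1})$. Hence (2) with $p=2$ gives, for $\sigma>\sigma_0$,
$$\|(\pi_\gamma F_y,0)\|_{\mathcal F_2^\sigma}\lesssim\varepsilon^{|\gamma|-\sigma+d/2}m_y .$$
Leibniz' rule gives
$$\pi_\gamma\partial^\beta v=\sum_{\alpha\le\beta,\ \alpha\le\gamma}c_{\alpha\beta\gamma}\,\partial^{\beta-\alpha}(\pi_{\gamma-\alpha}v),\qquad c_{0\beta\gamma}=1. \tag{9}$$
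Therefore
$$L(\pi_\gamma u_y)=\pi_\gamma F_y-\sum_{0\ne\alpha\le\gamma}L_{\alpha\gamma}(\pi_{\gamma-\alpha}u_y),$$
where $L_{\alpha\gamma}$ does not depend on $y$ and its orders are those of $L$ lowered by $|\alpha|$. Apply Theorem A to the flat vector $\pi_\gamma u_y$. Induction on $|\gamma|$ gives
$$\|\pi_\gamma u_y\|_{\mathcal U_2^\sigma}\lesssim\varepsilon^{|\gamma|-\sigma+d/2}m_y\qquad\text{for integers }\sigma>\sigma_0+|\gamma|.$$

Use this bound at the orders $\sigma,\sigma+1,\dots$ in the last inequality of (3), with $p=2$. We obtain
$$\|\partial^\beta(\pi_\gamma u_{y,k})\|_\infty\lesssim\varepsilon^{|\gamma|-\sigma}m_y\qquad\text{if }|\beta|\le\sigma+2b\varkappa_k,\quad \sigma>\sigma_0+|\gamma|.$$
The same bound holds for $\pi_\gamma\partial^\beta u_{y,k}$: use (9), and estimate the term with index $\alpha$ at the order $\sigma-|\alpha|$.

Now take for $\pi_\gamma$ the constant $1$ and the $(n+2)$-th powers of the coordinates of $z-y$. For $\sigma\ge\sigma_1$ and $|\beta|\le\sigma+2b\varkappa_k$ this gives
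$$|\partial^\beta u_{y,k}|\lesssim\varepsilon^{-\sigma}m_y\,\kappa_y,\qquad \kappa_y(x,t)=\Bigl(1+\frac{|x-y'|}\varepsilon+\frac{|t-y_{n+1}|}{\varepsilon^{2b}}\Bigr)^{-n-2}.$$
Since $\sum_y\kappa_y\lesssim1$ and $\int\kappa_y\lesssim\varepsilon^d$, we have $\|\sum m_y\kappa_y\|_p\lesssim\varepsilon^{d/p}\|(m_y)\|_{\ell_p}$. Together with (8), this proves (7).

**Step 2: large $s$.** Choose $\psi\in C_c^\infty(\{t>0\})$ with integral $1$ and vanishing moments of degrees $1,\dots,M$, where $M$ exceeds the smoothness of every component of $Y^s$. Let $\psi_j$ be its parabolic dilate to scale $2^{-j}$ with integral $1$, and put $\psi_{-1}=0$. Taylor's formula and Bernstein's inequality give
$$|(\psi_j-\psi_{j-1})*\Delta_\mu v|_{j,K}\lesssim\min(1,2^{(\mu-j)M})\|\Delta_\mu v\|_p .$$
Apply this to the extended components of $F\in Y^s$, in charts on the boundary. All components have positive smoothness. We get $F=\sum F_j$ with $F_j$ flat and, for every $K$,
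$$\sum_j2^{js}[F_j]_{j,K}\lesssim\|F\|_{Y^s}.$$

Use (7) and (1) at two orders in $2b\mathbb N$, one in $[\sigma_1,s)$ and one above $s$. This gives $\|RF_j\|_{X^s}\lesssim2^{js}[F_j]_{j,K'}$. Hence $\sum RF_j$ converges in $X^s$ to a solution of $Lu=F$, with norm $\lesssim\|F\|_{Y^s}$.

For large $s$, elements of $X^s$ restrict to $\mathcal U_2^{\sigma_0+1}$ and have zero Cauchy data. So $L$ is injective by Theorem A. The proposition therefore holds for all sufficiently large $s$.

**Step 3: descent.** Let $s>\max l_i+1/p$, and assume the proposition at all orders $\ge s+1$. Write $R=L^{-1}$ on $Y^{s+1}$. We prove that
$$\|RF\|_{X^s}\lesssim\|F\|_{Y^s}\qquad(F\in Y^{s+1}). \tag{10}$$
By density, $R$ then extends to a two-sided inverse of $L:X^s\to Y^s$. Finitely many such steps complete the proof.

Call $T$ *tangential* if it is $\partial_t$ or a smooth vector field in $x$ tangent to $\Gamma$; the coefficients may depend on $t$. Its order $o$ is $2b$ or $1$. Such a $T$ commutes with restriction to $S$, and the orders of $[L,T]$ do not exceed those of $L$. For $H\in Y^{s+1+o}$ we have
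$$RTH=TRH-R[L,T]RH.$$
The hypothesis at the order $s+o$ therefore gives
$$\|RTH\|_{X^s}\lesssim\|H\|_{Y^{s+o}}. \tag{11}$$

Call a scalar differential operator $Q$ *good of order $M\ge1$* if it is a finite sum $Q_0+\sum TQ_T$, where each $T$ is tangential, $\operatorname{ord}Q_0\le M-1$ and $\operatorname{ord}Q_T\le M-\operatorname{ord}T$. Suppose the only nonzero component of $F$ is $Qv$, that $Q$ is good of order $M$, and that the corresponding factor of $Y^s$ is $B^a_+$. By (11) and the hypothesis at the order $s+1$,
$$\|RF\|_{X^s}\lesssim\|v\|_{B_+^{a+M}}\qquad(v\in B_+^{a+M+1}). \tag{12}$$

On $S$, every operator of order at most $M$ is good. On $\Omega$, such an operator is good if its principal symbol of order $M$ vanishes at $(x,t,\nu(x),0)$ for all $(x,t)\in\overline S$. To see this, extend $\nu$ to a smooth vector field $Z$. The fields $\partial_{x_k}-Z_kZ$ are tangential. Moving tangential factors to the left shows that $Q=cZ^M$ modulo good operators. The hypothesis says that $c=0$ on $\overline S$, so $cZ$ is itself tangential.

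In a chart of $S$ we can write $\chi g_i=\tilde\chi P\bigl(P^{-1}E(\chi g_i)\bigr)$. So (12) and (B1) prove (10) when $f=0$.

For general $F$, note that $A^\circ(x,t,\nu(x),0)$ is invertible on $\overline S$ by (P1). Extend its inverse to a smooth matrix $\mathsf M$ on $\overline\Omega$. With $\varkappa=\max\varkappa_k$, put
$$v=P^{-\varkappa}Ef,\qquad w_k=P^{\varkappa-\varkappa_k}(\mathsf Mv)_k .$$
Then $w\in X^{s+1}$ and $\|w\|_{X^s}+\|v\|_{B^{s+2b\varkappa}}\lesssim\|f\|_{B^s}$. Moreover,
$$f-Aw=\bigl(P^\varkappa I-A\operatorname{diag}(P^{\varkappa-\varkappa_k})\,\mathsf M\bigr)v .$$
On $\overline S$, the principal symbol of this matrix at $(\nu,0)$ is $I-A^\circ\mathsf M=0$. So its entries are good of order $2b\varkappa$. Finally,
$$RF=w+R(f-Aw,0)+R(0,g-Bw|_{x\in\Gamma}).$$
The second term is estimated by (12). The third is estimated by the case $f=0$ and the boundedness of $L:X^s\to Y^s$. This proves (10). ∎

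## 5. Proof of Theorem 1

Fix $s_*<s_0<\underline\sigma$ with $s_0\neq0$. Fix $s_1>\overline\sigma+1$ so large that $\mathcal U^{s_1-1}\subset\mathcal U_2^{\sigma_0+1}$. Choose both different from all critical exponents.

### Boundedness into $\mathcal Q^\omega$

For smooth $u$ we have $\mathcal C\Lambda u=0$. Lemma 7(a) or (b), applied to power weights with $q=1$, gives
$$2^{-je}\|\mathcal CM_j\Lambda u\|_p\lesssim2^{-js}\|u\|_{\mathcal U^s},\qquad s=s_0,s_1.$$
For $u\in\mathcal U^\omega$, apply this to $D_\mu u$. By (4), the right side is then $\lesssim2^{(\mu-j)s}c_\mu(u)$. Summing over $\mu$ and using Lemma 6(a), we get $\mathcal N(\Lambda u)\lesssim\|u\|_{\mathcal U^\omega}$.

### A bounded right inverse

Let $F\in\mathcal Q^\omega$. Choose $K=2br_0$, with $r_0$ an integer, larger than the smoothness of every component of $\mathcal U^{s_1}$ and $\mathcal F^{s_1}$. Let $\vartheta\in C_c^\infty(\mathbb R)$ equal $1$ near $0$, and put $\vartheta_j(t)=\vartheta(2^{2bj}t)$. For a function $v$ of $x$ alone, scaling gives
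$$|\vartheta_jt^rv|_{j,K}\lesssim2^{-2bj(r+1/p)}|v|_{j,K}. \tag{13}$$
This holds equally with any other integer in place of $K$.

*Splitting $F$ into compatible pieces.* Define $\gamma_j=(0,g^j,0)$ by
$$g^j_i=\vartheta_j\sum_{r\le r_0}\frac{t^r}{r!}\,\mathcal C_{i,r}M_jF .$$
Put $\gamma_{-1}=0$ and
$$F_j=D_jF-\gamma_j+\gamma_{j-1},\qquad c_j=c_j(F)+[\gamma_j]_{j,K}+[\gamma_{j-1}]_{j,K}.$$
Then $F_j$ is smooth, $[F_j]_{j,K}\lesssim c_j$, and $\mathcal C_{i,r}F_j=0$ for all $i$ and all $r\le r_0$. By (13),
$$[\gamma_j]_{j,K}\lesssim\sum_i\sum_{r\le r_0}2^{-je_{i,r}}|\mathcal C_{i,r}M_jF|_{j,K}.$$
Lemma 7(a) and (c) now give
$$\|c\|_\omega\lesssim\|F\|_{\mathcal Q^\omega}. \tag{14}$$
By (2), $\|\gamma_j\|_{\mathcal F^{s_0}}\lesssim2^{js_0}c_j\to0$. Hence $\sum F_j=F$ in $\mathcal F^{s_0}$.

*Removing the initial data.* Let $v^j_{k,r}$ be the coefficients of the formal solution for $F_j$. They do not depend on the boundary data, so they are also the coefficients for $D_jF$. Put
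$$w^j_k=\vartheta_j\sum_{r\le r_1}\frac{t^r}{r!}v^j_{k,r},$$
where $r_1$ is large and independent of $j$. By (4), (5) and (13),
$$[w^j]_{j,K'}\lesssim c_j\quad\text{for every }K'. \tag{15}$$
For $r_1$ large enough, $F_j-\Lambda w^j$ has zero initial components. Its other components vanish at $t=0$ together with their $t$-derivatives of orders up to $r_0$. Extend these other components by zero to $t<0$ and call the result $H_j$. The extension lies in $W_p^K$, and $[H_j]_{j,K}\lesssim c_j$. We claim that
$$\|H_j\|_{Y^s}\lesssim2^{js}c_j,\qquad s=s_0,s_1. \tag{16}$$
This follows from (2), except for the interior component when $s=s_0<0$.

In that case put $\theta=2b(1-1/p)$, so that $-\theta<s_0<0$. The interior component of $H_j$ is a restriction of
$$\Psi=1_{t>0}\,\Delta_jEf-1_\Omega Aw^j ,\qquad\|\Psi\|_p\lesssim c_j.$$
By Young's inequality, $\Delta_\mu$ maps $L_1(\mathbb R_t;L_p)$ to $L_p$ with norm $\lesssim2^{\mu\theta}$. Likewise $\|\Delta_\mu(v\otimes\delta_{t=0})\|_p\lesssim2^{\mu\theta}\|v\|_p$. The function $Aw^j$ is supported in $0\le t\lesssim2^{-2bj}$, so Hölder's inequality gives
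$$\|\Delta_\mu(1_\Omega Aw^j)\|_p\lesssim2^{(\mu-j)\theta}c_j .$$

Next let $W=P^{-1}\Delta_jEf$. Then $\|W\|_p\lesssim2^{-2bj}c_j$ and $\|W(\cdot,0)\|_p\lesssim2^{-j\theta}c_j$. Also
$$1_{t>0}\,\Delta_jEf=P(1_{t>0}W)-W(\cdot,0)\otimes\delta_{t=0}.$$
So the $\mu$-th block of this function has norm $\lesssim(2^{2b(\mu-j)}+2^{(\mu-j)\theta})c_j$. Altogether,
$$\|\Delta_\mu\Psi\|_p\lesssim\min(1,2^{(\mu-j)\theta})c_j .$$
Multiplying by $2^{\mu s_0}$ and summing over $\mu$ proves (16).

*Summing the solutions.* Using Proposition 8, put $u^j=w^j+(L^{-1}H_j)|_\Omega$. Since $L^{-1}H_j\in X^{s_1}$, its Cauchy data vanish. Thus $\Lambda u^j=F_j$. By (2), (15) and (16),
$$\|u^j\|_{\mathcal U^s}\lesssim2^{js}c_j,\qquad s=s_0,s_1 .$$
By Lemma 6(b) and (14), the sum $\mathcal RF=\sum u^j$ satisfies
$$\Lambda\mathcal RF=F,\qquad\|\mathcal RF\|_{\mathcal U^\omega}\lesssim\|F\|_{\mathcal Q^\omega}.$$

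### Injectivity

Once $s_0$ and $s_1$ are fixed, the linear construction $\mathcal R$ does not depend on $\omega$ or $q$. Hence $\mathcal R\Lambda$ is bounded on $\mathcal U^s$ for every $s\in(s_0,s_1)$.

If $u$ is smooth, then $\mathcal R\Lambda u-u$ lies in $\mathcal U^{s_1-1}$ and is annihilated by $\Lambda$. It vanishes by Theorem A. By density, $\mathcal R\Lambda=I$ on $\mathcal U^s$. For $s_0<s<\underline\sigma$ this space contains $\mathcal U^\omega$. Theorem 1 is proved. ∎

## 6. Proofs of Theorems 2–4

### Proof of Theorem 2

If $[\underline\sigma,\overline\sigma]$ contains no critical exponent, all assertions follow from Lemma 7(b).

Suppose that $e=e_{i,r}\in[\underline\sigma,\overline\sigma]$ and that $\mathcal Q^\omega$ is closed. By Theorem 1 and the open mapping theorem, $\mathcal N(F)\lesssim\|F\|_{\mathcal F^\omega}$ on $\mathcal Q^\omega$. Put $\lambda_j=2^{-je}\omega(2^j)$, and take $s_0,s_1$ as in Section 5.

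Let $F^\mu$ be the data vector whose only nonzero component is $g_i=\vartheta_\mu t^r/r!$. Then $\mathcal CF^\mu=1$. By (2) and (13), $\|F^\mu\|_{\mathcal F^s}\lesssim2^{\mu(s-e)}$ for $s=s_0,s_1$. So (6) gives
$$\|\mathcal CD_kF^\mu\|_p\lesssim2^{(\mu-k)(s-e)},\qquad s=s_0,s_1 .$$
Summing over $k>j$, or over $k\le j$, we obtain
$$\|\mathcal CM_jF^\mu-1\|_p\lesssim2^{(\mu-j)(s_1-e)}\ \ (\mu\le j),\qquad\|\mathcal CM_jF^\mu\|_p\lesssim2^{(\mu-j)(s_0-e)}\ \ (\mu>j). \tag{17}$$

Let $(x_\mu)_{\mu\ge0}$ be finitely supported. Put $x_{-1}=0$, $y_\mu=x_\mu-x_{\mu-1}$ and $F=\sum y_\mu F^\mu$. Since $\sum y_\mu=0$, the vector $F$ vanishes near $t=0$. It is therefore the image of a smooth vector under $\Lambda$, and belongs to $\mathcal Q^\omega$. By Lemma 6 and (17),
$$\|F\|_{\mathcal F^\omega}+\|(2^{-je}\|\mathcal CM_jF-x_j\|_p)\|_\omega\lesssim\|(\lambda_\mu y_\mu)\|_{\ell_q}.$$
Thus, for some constant $C$ and all finitely supported $x$,
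$$\|(\lambda_\mu x_\mu)\|_{\ell_q}\le C\|(\lambda_\mu(x_\mu-x_{\mu-1}))\|_{\ell_q}. \tag{18}$$

Choose $\delta>0$ with $C(2^\delta-1)\le1/2$. For $j\ge J\ge1$, take $x_\mu=2^{-\delta|\mu-j|}$ for $j-J\le\mu<j+J$, and $x_\mu=0$ otherwise. Except at $\mu=j\pm J$, we have $|y_\mu|\le(2^\delta-1)x_\mu$. Absorbing these terms into the left side of (18) gives
$$\lambda_j\le2C\,2^{-\delta(J-1)}(\lambda_{j-J}+\lambda_{j+J}).$$
For a large fixed $J$, the sequence $a_k=\lambda_{kJ}$ therefore satisfies
$$4a_k\le a_{k-1}+a_{k+1}\qquad(k\ge1).$$

If $a_k\ge a_{k-1}$ for some $k$, then $a_{k'+1}\ge3a_{k'}$ for all $k'\ge k$. This gives $\underline\sigma\ge e+J^{-1}\log_23$. Otherwise the sequence decreases, so $3a_k\le a_{k-1}$ for all $k$, and $\overline\sigma\le e-J^{-1}\log_23$. Both alternatives contradict $e\in[\underline\sigma,\overline\sigma]$. ∎

### Proof of Theorem 3

Write $c_\mu=c_\mu(F)$. By (4) and (6),
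$$\|\partial_t^rD_\mu g_i\|_{L_p(S)}\lesssim2^{\mu(e-2b/p)}c_\mu,\qquad\|VD_\mu F\|_{L_p(G)}\lesssim2^{\mu(e-1/p)}c_\mu . \tag{19}$$
Both bounds are summable, since $\underline\sigma>e-1/p$. This proves the first assertions.

Put
$$\Theta F(x,y)=(\partial_t^rg_i)(x,y^{2b})-(VF)(x+y\nu(x)).$$
Let $\|\cdot\|_{(j)}$ be the $L_p$ norm on $\Gamma\times(2^{-j-1}y_0,2^{-j}y_0)$ with the measure $dx\,dy/y$. The expression in the theorem is equivalent to $\|(2^{-je}\|\Theta F\|_{(j)})\|_\omega$.

We have $\Theta D_\mu F(\cdot,0)=\mathcal CD_\mu F$. For $\mu\le j$, integration of the $y$-derivative, together with (3), (4) and (6), gives
$$\|\Theta D_\mu F-\mathcal CD_\mu F\|_{(j)}\lesssim(2^{2b(\mu-j)}+2^{\mu-j})\,2^{\mu e}c_\mu .$$
For $\mu>j$, estimate (19) and the substitution $t=y^{2b}$ give
$$\|\Theta D_\mu F\|_{(j)}\lesssim(2^{2b(j-\mu)/p}+2^{(j-\mu)/p})\,2^{\mu e}c_\mu .$$
Consequently
$$2^{-je}\|\Theta F-\mathcal CM_jF\|_{(j)}\lesssim\sum_{\mu\le j}2^{(\mu-j)(e+1)}c_\mu+\sum_{\mu>j}2^{(\mu-j)(e-1/p)}c_\mu .$$
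By Lemma 6(a), this sequence has $\|\cdot\|_\omega$ norm $\lesssim\|F\|_{\mathcal F^\omega}$. Since $\|\mathcal CM_jF\|_{(j)}\asymp\|\mathcal CM_jF\|_{L_p(\Gamma)}$, the theorem follows. ∎

### Proof of Theorem 4

Put $\lambda_j=2^{-js_*}\omega(2^j)$. Let $\psi\ne0$ be a Schwartz function on $\mathbb R^n$ with compact spectrum. Let $\eta$ be a function on $\mathbb R$ with $\hat\eta\in C_c^\infty(\mathbb R\setminus\{0\})$. Fix $k\ge0$ and a finitely supported sequence $(a_j)_{j\ge k}$.

In the Dirichlet case, $s_*=2/p-2$. Choose $\eta$ with $\eta(0)=1$, and take
$$u=\psi(x)\exp(\mathrm i2^kx_1)\sum_{j\ge k}a_j\eta(4^jt).$$

In the first-order case, $s_*=1/p-1$. Choose $\eta$ with $\eta(0)=0$ and $\eta'(0)=1$. In local coordinates with $\Gamma=\{x_n=0\}$, let $u$ be a fixed cutoff times
$$\psi(x',t)\exp(\mathrm i2^kx_1)\sum_{j\ge k}a_j2^{-j}\eta(2^jx_n).$$

In both cases the $j$-th summand has spectrum in a parabolic annulus of radius $\asymp2^j$. Computing its $L_p$ norm gives
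$$\|u\|_{\mathcal U^\omega}\lesssim\|(\lambda_ja_j)\|_{\ell_q}.$$

The initial datum in the first case, and the boundary datum in the second, equals $(\sum a_j)\,\psi_1\exp(\mathrm i2^kx_1)$ with a fixed smooth $\psi_1\not\equiv0$. In $\mathcal F^\omega$ this component is measured in $B^{\omega,-s_*}$. Choose a test function $\zeta$, supported in $G$ or in the chart of $S$ respectively, with $\int\zeta\psi_1=1$. For every $M$, the $j$-th dyadic block of $\zeta\exp(-\mathrm i2^kx_1)$ has $L_{p'}$ norm $O(2^{-M|j-k|})$. Hence
$$|\langle v,\zeta\exp(-\mathrm i2^kx_1)\rangle|\lesssim\lambda_k^{-1}\|v\|_{B^{\omega,-s_*}} .$$
Boundedness of $\Lambda$ now gives $\lambda_k|\sum a_j|\lesssim\|(\lambda_ja_j)\|_{\ell_q}$.

Since $q>1$, the conjugate exponent $q'$ is finite. By duality there is $C>1$ such that, for all $k$,
$$T_k:=\sum_{j\ge k}\lambda_j^{-q'}\le C\lambda_k^{-q'}=C(T_k-T_{k+1}).$$
Thus $T_{k+1}\le(1-1/C)T_k$ and $T_k\asymp\lambda_k^{-q'}$. It follows that $\lambda_j/\lambda_k\gtrsim2^{\delta(j-k)}$ for all $j\ge k$, with some $\delta>0$. This means $\underline\sigma>s_*$. ∎
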